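\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem-non}{Theorem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\inner}[1]{\langle #1 \rangle}

\begin{document}
\title{A Short Proof of Free Energy Wells in Sparse PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the Gibbs measures of sparse PCA (principal component analysis) in the ``hard'' regime. Ben Arous, Wein and Zadik showed that, at every temperature, these measures have free energy wells whose depth matches the exponent of the best known subexponential runtime. Their proof treats high and low temperature separately, and the low-temperature part rests on a long first and second moment analysis. We give an elementary proof, about a page long, that treats all temperatures at once. The idea is to absorb into the noise only the part of the signal that a given state overlaps. The price is a Gaussian density ratio, which does not depend on the temperature. Finally, a variant of the argument removes the extra condition $\lambda \ll (k/n)^{1/4}$ from the theorem, answering a question of the same authors.
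\end{abstract}

\section{Introduction}

\subsection{The Model}

Fix a vector $x \in \{0,1\}^n$ with exactly $k$ ones. In the spiked Wigner form of sparse PCA, the task is to recover $x$ from
\[ Y = \frac{\lambda}{k} xx^\top + W. \]
Here $\lambda > 0$, and $W$ is a symmetric matrix whose entries $W_{ij}$, $i \le j$, are independent centered Gaussians, of variance $1/n$ for $i<j$ and $2/n$ for $i=j$. All parameters may vary with $n$. Recovery is possible but believed to be intractable in the \emph{hard regime}
\[ \sqrt{k/n} \ll \lambda \ll \min\{1, k/\sqrt{n}\}. \]
The fastest known algorithms there take time $\exp(\tilde O(K))$, where throughout
\[ K := \frac{k^2}{\lambda^2 n}. \]

\subsection{Our Contributions}

One can try to recover $x$ by running a local Markov chain on $k'$-sparse binary vectors $v$, with stationary distribution proportional to $\exp(\beta\, v^\top Y v)$. Both $k'$ and the inverse temperature $\beta$ are free to be tuned. The main theorem of Ben Arous, Wein and Zadik \cite{BWZ} says that such chains face a bottleneck on the scale $K$. (The terms are defined in Section~\ref{sec:FEW}.)

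\begin{theorem-non}[\cite{BWZ}, informal]
In the hard regime, let $k'$ be informative, and assume $k' \le k$ or $\lambda \ll (k/n)^{1/4}$. Whatever the value of $\beta \ge 0$, with high probability the Gibbs measure has a free energy well of depth $\tilde\Omega(K)$ at an informative correlation.
\end{theorem-non}

Our main contribution is a short proof of this theorem, contained entirely in Section~\ref{sec:main-pf}. It uses permutation symmetry, one change of variables and one union bound. It has no case distinction on $\beta$, no second moment computation, and no estimate of a ground state energy.

The argument also goes further. It is asked in \cite[Section 3.5]{BWZ} whether the condition $\lambda \ll (k/n)^{1/4}$ can be dropped. We show in Section~\ref{sec:ext} that it can, and that the depth is then still $\Omega(K)$, with no logarithmic loss. That section is not needed for the theorem above.

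\subsection{Prior Work: Algorithms and Free Energy Barriers}

We describe the work closest to ours, and refer to \cite{BWZ} for the wider literature.

\begin{itemize}
\item {\bf Subexponential-time algorithms}: The runtime $\exp(\tilde O(K))$ is attained in \cite{DKWB,HSV}. For signed signals, \cite{DKWB} also gives low-degree evidence that it is optimal.

\item {\bf High temperature}: Ben Arous, Gheissari and Jagannath \cite{BGJ} found wells in tensor PCA by comparing with the pure noise Gibbs measure, which is uniform on average. The same comparison is used in \cite{BWZ}, and in \cite{BEH} for general Gaussian additive models. The resulting bounds deteriorate as $\beta$ grows.

\item {\bf Low temperature}: Here wells have been derived from sharp estimates of the optimal energy at each overlap with $x$. This is done in \cite{GJS} through Parisi-type formulas when $k = \Theta(n)$, and in \cite{BWZ} through the second moment method. For $k'=k$ and large $\beta$, Chen, Sheehan and Zadik \cite{CSZ} use a conditional second moment method to show that bottlenecks persist even beyond the hard regime. Local methods on larger state spaces can avoid those bottlenecks \cite{LSTZ}.
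\end{itemize}

\paragraph{Comparison to \cite{BWZ}.}
The proof in \cite{BWZ} combines a high-temperature bound (Section 10 there) with a low-temperature bound (Sections 4--8 and several appendices). We know of no other proof that covers all $\beta$ and the same range of $k'$. We keep one idea from it, the symmetry argument of \cite{BGJ}, which is reproved as Lemma~\ref{lem:noise}. Everything else is replaced by Lemma~\ref{lem:shift}, and no result of \cite{BWZ} is used.\footnote{Numbering refers to the June 2020 arXiv version of \cite{BWZ}. In Section 7 of that version, the exponent in the formula for $A_{m+1}/A_m$ appears to lack a factor $(k')^2$, which matters for the estimate that follows it. Our proof is independent of this step.}

Changing measure between a planted and a null model on a truncation event is a familiar device; see \cite{AC} for the ``planting trick'' and \cite{EMS} for its use with Gaussian Hamiltonians. The step we have not seen elsewhere is the pointwise comparison \eqref{eq:pointwise}, in which the spike is replaced by a much smaller one chosen separately for each state.

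\subsection*{Notation}
Logarithms are natural, and $\tilde O$, $\tilde\Omega$ suppress powers of $\log n$. ``With high probability'' means with probability $1-o(1)$. As in \cite{BWZ}, $a \ll b$ means that $a$ is smaller than $b$ by a suitable factor $n^{o(1)}$. In our hypotheses, $a = o(b/\sqrt{\log n})$ always suffices. For matrices, $\inner{\cdot,\cdot}$ and $\|\cdot\|_F$ are the Frobenius inner product and norm.

\section{Preliminaries}

\subsection{Free Energy Wells}\label{sec:FEW}

Let $S_{k'}$ be the set of vectors in $\{0,1\}^n$ with exactly $k'$ ones, and let $\mu_\beta(v) \propto \exp(\beta\, v^\top Y v)$ be the Gibbs measure on $S_{k'}$. The following definitions are those of \cite{BWZ}.

\begin{definition}
Given $\ell>0$, put
\[ A = \{v \in S_{k'} : \inner{v,x} < \ell\}, \qquad B = \{v \in S_{k'} : \ell \le \inner{v,x} \le 2\ell\}. \]
The \emph{depth} of the well at correlation $\ell$ is $D_{\beta,\ell} = \log (\mu_\beta(A)/\mu_\beta(B))$, read as $+\infty$ if $B$ is empty.
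\end{definition}

Depth controls hitting times. A chain that preserves $\mu_\beta$, swaps one coordinate of the support at a time, and starts from $\mu_\beta(\cdot\,|A)$ leaves $A$ within $t$ steps with probability at most $t e^{-D_{\beta,\ell}}$ \cite[Proposition 2.2]{BWZ}.

\paragraph{Informative parameters.}
The sparsity $k'$ is called \emph{informative} if
\begin{equation}\label{eq:k-good}
K \log n \le k' \le \frac{\lambda^2 n}{\log n},
\end{equation}
and the correlation $\ell$ is called \emph{informative} if
\begin{equation}\label{eq:ell-good}
\max\left\{1,\frac{kk'}{n}\right\} \ll \ell \le \frac12 \sqrt{K k' \log n}.
\end{equation}
Thus $\ell$ lies above the overlap of a random guess, and below the overlap from which $x$ can be recovered by thresholding $Yv$.

\subsection{The Noise}

The matrix $W$ has density $p(W) \propto \exp(-\frac n4 \|W\|_F^2)$ on the space of symmetric matrices. For any fixed symmetric matrix $\Delta$,
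\begin{equation}\label{eq:gauss}
\inner{W,\Delta} \sim \mathcal N\Big(0,\frac2n\|\Delta\|_F^2\Big), \qquad
\log \frac{p(W)}{p(W+\Delta)} = \frac n2 \inner{W,\Delta} + \frac n4 \|\Delta\|_F^2 .
\end{equation}

\section{Main Results}

\subsection{Overview}

Here is the main theorem of \cite{BWZ} (Theorem 3.1 there), with an explicit correlation that does not depend on $\beta$.

\begin{theorem}\label{thm:main}
Let $\lambda$ be in the hard regime and let $k'$ be informative. Assume that (i) $k' \le k$ or (ii) $\lambda \ll (k/n)^{1/4}$. Then $\ell = \lfloor K/\log n \rfloor$ is informative, and for every sequence $\beta = \beta_n \ge 0$, with high probability
\[ D_{\beta,\ell} \ge \ell - 1 = \tilde\Omega\left(\frac{k^2}{\lambda^2 n}\right). \]
\end{theorem}

It is a special case of the following non-asymptotic bound.

\begin{theorem}\label{thm:core}
Let $n \ge 3$ and $\beta \ge 0$, and let $\ell$ be a positive integer with
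\[ e^8\, \frac{kk'}{n} \le \ell \le \frac{K}{\log n}. \]
Then $D_{\beta,\ell} \ge \ell - 1$ with probability at least $1 - 2e^{-\ell}$.
\end{theorem}

Conditions (i) and (ii) serve only to make this range of $\ell$ nonempty. Our last result dispenses with them.

\begin{theorem}\label{thm:ext}
Let $\lambda = o(\min\{1,k/\sqrt n\})$, let $k'$ be informative, and put $L = \sqrt{Kk'/\log n}$, so that $L \ge K$. Let $\ell \le L/20$ be an integer with $\ell = \Theta(L)$. Then $\ell$ is informative, and for every sequence $\beta = \beta_n \ge 0$, with high probability
\[ D_{\beta,\ell} \ge \ell - 1 = \Omega\left(\frac{k^2}{\lambda^2 n}\right). \]
\end{theorem}

\subsection{Proof Techniques}

If there is no signal, symmetry shows that $B$ is exponentially lighter than $A$, at any temperature. The question is how to put the signal back. Bounding its contribution to the Gibbs weights costs a factor $\exp(4\beta\lambda\ell^2/k)$, which is too much when $\beta$ is large. Treating it as a shift of the noise costs a density ratio instead. This is independent of $\beta$, but for the whole spike it is $\exp(\Theta(\lambda^2 n))$, which is again too much.

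However, a state $v \in B$ meets at most $2\ell$ coordinates of $x$. Erase the spike outside these coordinates. The value $v^\top Y v$ does not change, while $u^\top Y u$ can only decrease for every competitor $u$. So the Gibbs probability of $v$ can only increase. What remains of the spike is a block of side at most $2\ell$, and absorbing it into the noise costs $e^{O(\ell)}$ as long as $\ell \le K/\log n$. Symmetry gains more than this.

For Theorem~\ref{thm:ext} we spread the shift over a block of size about $\ell \times k'$. This is cheaper, but bounding its cost takes one Gaussian comparison.

\subsection{Discussion and Future Directions}

The proof of Theorem~\ref{thm:core} never determines the optimal energy, even approximately, which is why it is short. For the same reason, we do not address two separate results of \cite{BWZ}: the upper bound on the depth at low temperature, and the Overlap Gap Property. Their lower bound at low temperature is recovered up to logarithmic factors in Remark~\ref{rem:low}. As in \cite{BWZ}, the hitting time bound concerns chains started from $\mu_\beta(\cdot\,|A)$, and it would be interesting to treat a uniformly random start.

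\section{Proof of Theorems \ref{thm:main} and \ref{thm:core} -- Wells at All Temperatures}\label{sec:main-pf}

Fix $\beta \ge 0$ and a positive integer $\ell \ge e^8 kk'/n$. Since $\ell$ exceeds the average overlap $kk'/n$, the set $A$ is nonempty. For a symmetric matrix $M$, define a probability measure on $A \cup B$ by
\[ \nu_M(v) = \frac{\exp(\beta\, v^\top M v)}{\sum_{u \in A \cup B} \exp(\beta\, u^\top M u)}. \]
Then $\nu_Y(B) = 1/(1+e^{D_{\beta,\ell}})$, so our goal is an upper bound on $\nu_Y(B)$. We begin with pure noise, following \cite{BGJ,BWZ}.

\begin{lemma}\label{lem:noise}
$\E\, \nu_W(B) \le e^{-7\ell}$.
\end{lemma}

\begin{proof}
Let $\pi(v) \propto \exp(\beta\, v^\top W v)$ be the pure noise Gibbs measure on all of $S_{k'}$. As $B \subseteq A^c$,
\[ \nu_W(B) = \frac{\pi(B)}{\pi(A)+\pi(B)} \le \frac{\pi(A^c)}{\pi(A)+\pi(A^c)} = \pi(A^c). \]
The law of $W$ is invariant under permutations of the coordinates, so $\E\pi$ is uniform on $S_{k'}$. A uniform $v$ contains $\ell$ given coordinates with probability at most $(k'/n)^\ell$. Hence $\E\,\pi(A^c) \le \binom{k}{\ell}(k'/n)^\ell \le (ekk'/(\ell n))^\ell \le e^{-7\ell}$.
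\end{proof}

The next lemma transfers this bound from $W$ to $Y$.

\begin{lemma}\label{lem:shift}
For each $v \in B$, let $\Delta_v$ be a deterministic symmetric matrix such that
\begin{equation}\label{eq:dom}
u^\top \Delta_v u - v^\top \Delta_v v \le \frac{\lambda}{k}\left(\inner{u,x}^2 - \inner{v,x}^2\right) \quad\text{for all } u \in A \cup B.
\end{equation}
Define the cost $c_v = \frac n2 \inner{W,\Delta_v} + \frac n4 \|\Delta_v\|_F^2$ and the random set $G = \{v \in B : c_v \le 5\ell\}$. Then $\nu_Y(G) \le e^{-\ell}$ with probability at least $1-e^{-\ell}$.
\end{lemma}

\begin{proof}
Fix $v \in B$. Since $1/\nu_M(v) = \sum_u \exp(\beta(u^\top M u - v^\top M v))$, comparing term by term with \eqref{eq:dom} gives
\begin{equation}\label{eq:pointwise}
\nu_Y(v) \le \nu_{W+\Delta_v}(v).
\end{equation}
When $v \in G$, we also have $p(W) \le e^{5\ell}\, p(W+\Delta_v)$ by \eqref{eq:gauss}. Therefore
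\[ \E\big[\nu_Y(v) \mathbf 1\{v \in G\}\big] \le e^{5\ell} \int \nu_{W+\Delta_v}(v)\, p(W+\Delta_v)\, dW = e^{5\ell}\, \E\,\nu_W(v). \]
Summing over $v \in B$ and using Lemma~\ref{lem:noise} gives $\E\,\nu_Y(G) \le e^{-2\ell}$. Now apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
For $v \in B$, let $y = (v_i x_i)_{i \le n}$ be the part of $x$ that $v$ overlaps, and take
\[ \Delta_v = \frac{\lambda}{k}\, y y^\top. \]
Condition \eqref{eq:dom} holds because $0 \le \inner{u,y} \le \inner{u,x}$ and $\inner{v,y} = \inner{v,x}$.

The vector $y$ has between $1$ and $2\ell$ ones. So there are at most $n^{2\ell}$ distinct matrices $\Delta_v$, and each satisfies
\[ \frac n4 \|\Delta_v\|_F^2 \le \frac{\ell^2}{K} \le \frac{\ell}{\log n}. \]
By \eqref{eq:gauss}, $c_v$ is Gaussian with mean at most $\ell$ and variance $\frac n2\|\Delta_v\|_F^2 \le 2\ell/\log n$. The tail bound $\Pr\{\mathcal N(0,\sigma^2) > t\} \le e^{-t^2/(2\sigma^2)}$ gives $\Pr\{c_v > 5\ell\} \le n^{-4\ell}$. By a union bound over $y$, we have $G = B$ except with probability $n^{-2\ell} \le e^{-\ell}$.

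Lemma~\ref{lem:shift} now shows that $\nu_Y(B) \le e^{-\ell}$ with probability at least $1-2e^{-\ell}$. In that case $e^{D_{\beta,\ell}} \ge e^\ell - 1 \ge e^{\ell-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assumption $\lambda \ll k/\sqrt n$ gives $K/\log n \gg 1$, so $\ell \sim K/\log n \gg 1$. Next,
\[ \frac{K/\log n}{kk'/n} = \frac{k}{\lambda^2 k' \log n} \ge
\begin{cases} 1/(\lambda^2 \log n) & \text{in case (i),}\\ k/(\lambda^4 n) & \text{in case (ii), by \eqref{eq:k-good},} \end{cases} \]
so $\ell \gg kk'/n$ in both cases. (Explicitly, if the upper bounds on $\lambda$ hold with a factor $R$ to spare, then $\ell/\max\{1,kk'/n\} = \Omega(R^2/\log n)$, which tends to infinity.) Finally, $\ell \le \frac12 K \log n \le \frac12\sqrt{Kk'\log n}$ by \eqref{eq:k-good}. Thus $\ell$ is informative, and Theorem~\ref{thm:core} applies for all large $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:ext} -- All Informative Sparsities}\label{sec:ext}

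This section uses three standard facts.
\begin{itemize}
\item[(G1)] The maximum of $m$ centered Gaussians, each of variance at most $\sigma^2$, has mean at most $\sigma\sqrt{2\log m}$ \cite[Section 2.5]{BLM}.
\item[(G2)] A $\sigma$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with probability at most $e^{-t^2/(2\sigma^2)}$ \cite[Theorem 5.6]{BLM}.
\item[(G3)] (Sudakov--Fernique inequality for free energies.) Let $X,X'$ be Gaussian vectors with the same mean and with $\Var(X_i - X_j) \le \Var(X'_i - X'_j)$ for all $i,j$. Then $\E\log\sum_i e^{X_i} \le \E\log\sum_i e^{X'_i}$ \cite[inequality (1)]{Cha}; see also \cite[Section 2.2]{AT}.
\end{itemize}

Keep the notation of Section~\ref{sec:main-pf}. Split each $v \in B$ as $v = y+z$, with $y = (v_ix_i)_{i\le n}$ as before, and put
\[ P(v) = y^\top W z, \qquad \eta = \sqrt{\frac{k' \log n}{n}}. \]
The cost of our new shift will be governed by $P(v)$. The following lemma shows that, at low temperature, $P(v) = O(\ell\eta)$ on most of $B$ as weighted by the Gibbs measure.

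\begin{lemma}\label{lem:field}
Suppose $\beta>0$, $\ell \le k'/4$ and $B \neq \emptyset$. With probability at least $1-\exp(-\ell^2 \log n/(32k'))$,
\[ \sum_{v \in B} \nu_Y(v)\, e^{\beta P(v)} \le e^{20\beta\ell\eta}\, \nu_Y(B). \]
\end{lemma}

\begin{proof}
Write $F(v) = v^\top Y v$, $N(v) = v^\top W v$ and $\Phi(f) = \beta^{-1}\log\sum_{v\in B} e^{\beta f(v)}$. We must show that $\Phi(F+P) - \Phi(F) \le 20\ell\eta$.

We first bound the mean. For $v = y+z$ and $v' = y'+z'$ in $B$, let $d(f) = \Var(f(v)-f(v'))$. The three terms of $N = y^\top W y + z^\top W z + 2P$ involve disjoint blocks of $W$, so $d(F+P) = d(N) + 5d(P)$. Moreover,
\begin{align*}
d(N) &= \frac4n\big((k')^2 - \inner{v,v'}^2\big) \ge \frac{2k'}{n}\|v-v'\|^2,\\
d(P) &= \frac1n \big\|(y-y')z^\top + y'(z-z')^\top\big\|_F^2 \le \frac{2k'}{n}\|y-y'\|^2 + \frac{4\ell}{n}\|v-v'\|^2 .
\end{align*}
It follows that $d(F+P) \le (1+10\ell/k')\,d(N) + \frac{10k'}{n}\|y-y'\|^2 \le d(F+Q)$, where
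\[ Q(v) = \frac{5\ell}{k'}N(v) + \sqrt{\frac{10k'}{n}}\,\inner{g,y} \]
and $g$ is an independent standard Gaussian vector. By (G3),
\[ \E\,\Phi(F+P) \le \E\,\Phi(F+Q) \le \E\,\Phi(F) + \E\max_{B} Q. \]
There are at most $n^{k'}$ choices of $v$ and $n^{2\ell}$ choices of $y$. So (G1) gives $\E\max N \le 2k'\eta$ and $\E\max\inner{g,y} \le \ell\sqrt{8\log n}$, whence $\E\max Q \le (10+\sqrt{80})\ell\eta \le 19\ell\eta$.

For the fluctuations, regard $W$ as a linear function of a standard Gaussian vector. For $f = F$ or $f=F+P$, the function $\Phi(f)$ is Lipschitz with constant $\max_v \sqrt{\Var f(v)}$. We have $\Var F(v) = 2(k')^2/n$ and
\[ \Var\,(F+P)(v) \le \frac{2(k')^2 + 10\ell k'}{n} \le \frac{9(k')^2}{2n}. \]
So $\Phi(F+P)-\Phi(F)$ is $(4k'/\sqrt n)$-Lipschitz, and (G2) with $t = \ell\eta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By \eqref{eq:k-good}, we have $K \le L \le k'/\log n$ and $L/(kk'/n) \ge \lambda^{-2}$. Since $K \to \infty$ and $\lambda \to 0$, the correlation $\ell$ is informative, and $e^8kk'/n \le \ell \le k'/4$ for large $n$. We may assume $B \ne \emptyset$. It suffices to show that $\nu_Y(B) \le 2e^{-\ell}$ with high probability, because $e^\ell/2 - 1 \ge e^{\ell-1}$ for $\ell \ge 3$.

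Put $h = 4\lambda\ell/k$. Then
\begin{equation}\label{eq:h}
\frac{nh\eta}{k'} = \frac{4\ell}{L} \le \frac15, \qquad\text{and hence}\qquad h \le \frac{\eta}{5\log n} \le \eta.
\end{equation}

Suppose first that $\beta\ell\eta < 1$. On $A \cup B$ we have $0 \le \frac{\beta\lambda}{k}\inner{v,x}^2 \le \beta h\ell \le 1$, so $\nu_Y(B) \le e\,\nu_W(B)$. Lemma~\ref{lem:noise} and Markov's inequality give the claim.

Now suppose that $\beta\ell\eta \ge 1$. We apply Lemma~\ref{lem:shift} with
\[ \Delta_v = \frac{h}{k'}\,(yz^\top + zy^\top). \]
To check \eqref{eq:dom}, let $s = \inner{v,x}$ and $t = \inner{u,y}$, so that $0 \le t \le s \le 2\ell$ and $t \le \inner{u,x}$. Since $0 \le \inner{u,z} \le \|z\|^2$ and $\|z\|^2 \ge k'/2$,
\[ v^\top \Delta_v v - u^\top \Delta_v u \ge \frac{2h\|z\|^2}{k'}(s-t) \ge h(s-t) \ge \frac{\lambda}{k}(s^2-t^2) \ge \frac{\lambda}{k}\big(s^2 - \inner{u,x}^2\big). \]
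Next, $\|\Delta_v\|_F^2 \le 4h^2\ell/k'$, so $c_v \le \frac{nh}{k'}(P(v) + h\ell)$. By \eqref{eq:h}, every $v \in B$ with $P(v) \le 21\ell\eta$ has $c_v \le 22\ell/5$, and so belongs to $G$.

The event of Lemma~\ref{lem:field} has probability $1-e^{-\Omega(K)}$, and on it
\[ \nu_Y(B \setminus G) \le e^{-21\beta\ell\eta}\sum_{v\in B}\nu_Y(v)\,e^{\beta P(v)} \le e^{-\beta\ell\eta}\,\nu_Y(B) \le \frac12\,\nu_Y(B). \]
By Lemma~\ref{lem:shift}, we conclude that $\nu_Y(B) \le 2\nu_Y(G) \le 2e^{-\ell}$ with high probability.
\end{proof}

\begin{remark}\label{rem:low}
\upshape
Theorem~\ref{thm:ext} also yields a depth that grows with $\beta$, by varying $\lambda$ as in \cite[Appendix A.4]{BWZ}. Take $\ell = 2\lfloor L/80\rfloor$ and $A' = \{v \in S_{k'} : \inner{v,x} < \ell/2\}$. Let $Z'(\cdot)$ denote total unnormalized Gibbs weight when $\lambda$ is replaced by $2\lambda$, for which $k'$ is still informative. Applying the theorem at $\ell$ and at $\ell/2$ gives, with high probability,
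\[ Z'(B) \le e^{1-\ell}Z'(A) \le 2e^{1-\ell}Z'(A'). \]
Returning from $2\lambda$ to $\lambda$ divides the weights in $B$ by at least $e^{\beta\lambda\ell^2/k}$, and those in $A' \subseteq A$ by at most $e^{\beta\lambda\ell^2/(4k)}$. With $\beta_{\mathrm{Bayes}} = \lambda n/(2k)$, this gives
\[ D_{\beta,\ell} \ge \ell - 2 + \frac{3\beta\lambda\ell^2}{4k} = \Omega\left(L + \frac{\beta}{\beta_{\mathrm{Bayes}}}\cdot\frac{k'}{\log n}\right). \]
Up to logarithmic factors in the depth and in $\ell$, this contains the lower bound of \cite[Theorem 3.6]{BWZ}, now for every informative $k'$.
\end{remark}

\end{document}
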